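\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\gp}{\mr{gp}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Gm}{\mathbb{G}_{\mr{m}}}
\newcommand{\Gml}{\mathbb{G}_{\mr{m,log}}}
\newcommand{\fin}[2]{(\mr{fin}/#1)_{\mr{#2}}}
\newcommand{\Fm}{F^{\mr{m}}}
\newcommand{\Ff}{F^{\mr{f}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

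\title[Finite subgroup schemes of log abelian varieties]{Characterising finite subgroup schemes of semi-stable abelian varieties via a log Raynaud theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite commutative group scheme over an arbitrary discrete valuation field embeds into a semi-stable abelian variety if and only if it extends to a log finite flat group scheme whose geometric special fibre is an extension of a constant group by a classical group scheme. The main step is a log version of Raynaud's embedding theorem. It holds Nisnevich locally over every locally noetherian fs log scheme, and Zariski locally if the log structure is locally free. The Zariski local statement fails on the quadric cone. We also extend finite subgroup schemes of log abelian varieties over log regular bases of any dimension, after a canonical modification of the base.
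\end{abstract}

\maketitle

\section*{Introduction}
Let $K$ be a complete discrete valuation field, and let $S$ be the spectrum of its valuation ring with the canonical log structure. Zhao proved in \cite[Thm. 3.2]{Zha20} that a finite subgroup scheme of a semi-stable abelian variety over $K$ extends to a log finite flat subgroup scheme $F$ of the corresponding log abelian variety $A$ over $S$, and that $A/F$ is a log abelian variety. We prove a converse of this theorem, and we generalise both the theorem and its converse to bases of any dimension.

Several related results have appeared since \cite{Zha20}. Kato \cite[Prop. 4.5]{Kat23} showed that the Cartier dual of $A[n]$ is representable. Bertapelle, Wang and Zhao \cite{BWZ} extended semi-stable $p$-divisible groups over henselian traits. Inoue \cite{Ino25} extended the $p$-divisible group of a degenerating abelian scheme across a normal crossings divisor in a regular scheme. Closest to this paper is the work of Kajiwara, Kato and Nakayama \cite[Prop. 1.5, Thm. 2.1]{KKN26}. They show, over any base, that a log finite flat subgroup scheme $F$ of $A$ locally has a weight filtration, and that $A/F$ is a log abelian variety. Their filtration gives a necessary condition for $F$ to lie in a log abelian variety. In the first section we isolate this condition under the name \emph{semi-stability}.

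In the second section we prove that the condition is sufficient, see Theorem \ref{thm2.1}. A semi-stable $F$ embeds into a log abelian variety Nisnevich locally on the base. It does so Zariski locally if the log structure is locally free, for example if it comes from a normal crossings divisor. For the trivial log structure this is Raynaud's theorem \cite[Th\'eor\`eme 3.1.1]{BBM}. Like Raynaud, we use the method of Godeaux and Serre to find a curve carrying a torsor under the dual of $F$. The quotient of projective space used in that method can have non-reduced fibres when $F$ is not classical. We therefore replace projective space by a degeneration in the style of Mumford \cite{Mum72}, see also \cite[\S1]{GHK}, attached to a convex function built from the monodromy of $F$. The passage from torsors to log Jacobians is the one studied by Mehidi and Poiret \cite{MP24}.

In the third section we show that freeness cannot be dropped, see Theorem \ref{thm3.1}. On every singular simplicial affine toric variety over $\CC$ with a fixed point, the Zariski local statement fails at that point. For non-simplicial cones we rule out log Jacobians only, and we do not decide whether other log abelian varieties always suffice.

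In the last section we return to the extension problem. Over a log regular base, a finite flat subgroup scheme given on the interior extends after a canonical projective modification. This modification is an isomorphism in codimension one, but it cannot be omitted in general, see Theorem \ref{thm4.1} and Remark \ref{rmk4.1}. Finally, Theorem \ref{thm4.2} characterises the finite subgroup schemes of semi-stable abelian varieties over any discrete valuation field, complete or not.

\section*{Notation and conventions}
All log schemes are fs, and all bases are locally noetherian. We write $\Mb=M/\mc{O}^\times$. A scheme over a log scheme $S$ carries the inverse image log structure unless another one is specified. Sheaves, torsors and quotients are taken for the Kummer flat topology \cite{Kat21}. Log abelian varieties \cite[Def. 4.1]{KKN08} are such sheaves by \cite[Thm. 1.1]{Zha20}. We write $D(\Xi)$ for the diagonalisable group with character group $\Xi$.

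We use the categories $\fin{S}{c}\subset\fin{S}{d}\subset\fin{S}{r}\subset\fin{S}{f}$ of \cite[\S1]{Kat23}. The first consists of the \emph{classical} finite flat commutative group schemes, and the last of the sheaves which are locally classical. The representable objects of $\fin{S}{f}$ form $\fin{S}{r}$ and are called \emph{log finite flat group schemes}. An object $F$ lies in $\fin{S}{d}$ if both $F$ and its Cartier dual $F^*$ are representable. A \emph{subobject} of a sheaf of groups is a subgroup sheaf lying in $\fin{S}{f}$. We write $\mc{O}_F$ for the Kummer flat vector bundle of functions on $F$.

Let $P\to M_S$, $a\mapsto q^a$, be a chart with $P$ sharp. We put
$$S_n=S\times_{\Spec\Z[P]}\Spec\Z[\tfrac1nP],\qquad \mu=D(\tfrac1nP^{\gp}/P^{\gp}).$$
Then $S_n$ is the $\mu$-torsor of extensions of $P^{\gp}\to\Gml$ to $\frac1nP^{\gp}$. Suppose that $S$ is strictly local with closed point $s$, and that $P=\Mb_{S,s}$. A Kummer flat vector bundle, or an object of $\fin{S}{f}$, becomes classical over some $S_n$. By its \emph{closed fibre} we mean its fibre at the closed point of $S_n$, with the action of $\mu$. It is classical over $S$ if and only if this action is trivial, see \cite[Thm. 6.2]{Kat21} and \cite[Prop. 2.15]{Kat23}. In particular, subobjects of classical objects are classical.

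The sections of $\Gml/\Gm$ are those of $\Mb^{\gp}\otimes\Q$, see \cite[Lem. 2.3]{Zha17}. The lifts of such a section $\lambda$ to $\Gml$ are the generators of a Kummer flat line bundle $\mc{L}(\lambda)$, and $\mc{L}(\lambda+\lambda')=\mc{L}(\lambda)\otimes\mc{L}(\lambda')$. We write $\lambda\geq\lambda'$ if locally a positive multiple of $\lambda-\lambda'$ lies in $\Mb$. In that case $M\to\mc{O}$ induces a map $\mc{L}(\lambda)\to\mc{L}(\lambda')$, which is invertible exactly where $\lambda=\lambda'$.

A \emph{log curve} is a proper, vertical, saturated and log smooth morphism $X\to S$ with geometrically connected fibres of dimension one. Its \emph{log Jacobian} is the \'etale sheaf of classes of $\Gml$-torsors on $X$ of degree zero and bounded monodromy. It is a log abelian variety, and $\Gml(X_T)=\Gml(T)$ for all $T$ over $S$, see \cite[Thm. 4.15.7, Lem. 4.6.1]{MW22}.

\section{Semi-stable log finite flat group schemes}

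\begin{defn}\label{def1.1}
An object $F$ of $\fin{S}{f}$ is \emph{semi-stable at} $s\in S$ if its pull-back $F_{\bar s}$ to a geometric point over $s$ is an extension of a constant group by a classical finite group scheme. It is \emph{semi-stable} if this holds at every point.
\end{defn}

The next proposition is essentially contained in \cite{Kat23} and \cite[\S1]{KKN26}.

\begin{prop}\label{prop1.1}
Let $F\in\fin{S}{f}$ and $s\in S$.
\begin{enumerate}[(1)]
\item If $F$ is semi-stable, then $F\in\fin{S}{d}$.
\item If $k(s)$ has characteristic $p>0$ and $F$ is killed by a power of $p$, then $F$ is semi-stable at $s$ if and only if $F_{\bar s}\in\fin{\bar s}{d}$.
\item If $F$ is killed by an integer invertible at $s$, then $F$ is semi-stable at $s$ if and only if $(\sigma-1)(\sigma'-1)$ kills its stalk for all $\sigma,\sigma'$ in the Kummer \'etale fundamental group of $\bar s$.
\item Subobjects of semi-stable objects and of log abelian varieties are semi-stable.
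\end{enumerate}
\end{prop}
\begin{proof}
Membership in $\fin{S}{d}$ can be tested on points and is stable under extensions \cite[Prop. 2.16, 2.3]{Kat23}. This gives (1). In (2), an object of $\fin{\bar s}{d}$ has classical connected and \'etale parts \cite[Prop. 2.7]{Kat23}. In (3), $F_{\bar s}$ is a finite module over the fundamental group \cite[Thm. 10.2]{Kat21}, and the classical objects are the trivial modules.

For (4), let $\pi:F_{\bar s}\to\Gamma$ be a map to a constant group with classical kernel, and let $F'$ be a subobject of $F_{\bar s}$. Then $\pi(F')$ is constant. The group $F'\cap\ker\pi$ is open and closed in $F'$, so it is a subobject of $\ker\pi$ and is classical. Finally, let $A$ be a log abelian variety. Then $A[n]\in\fin{S}{r}$ by \cite[Prop. 18.1]{KKN15}. By \cite[1.2]{KKN26}, $A[n]_{\bar s}$ is an extension of a constant group by the $n$-torsion of the semi-abelian part.
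\end{proof}

\begin{defn}
A \emph{frame} of $F$ is a pair of subobjects $\Fm\subset\Ff$ such that $\Ff$ and $F/\Fm$ are classical, $\Fm=D(\Xi)$ is diagonalisable, and $F/\Ff=\Gamma$ is constant. We write $\pi:F\to\Gamma$ for the projection. Another frame is \emph{coarser} if its first member is contained in $\Fm$ and its second member contains $\Ff$.
\end{defn}

Suppose that $S$ has a chart $P$. Let $F_0$ be a classical object with a frame, and let $b:\Gamma\times\Xi\to\frac1nP^{\gp}/P^{\gp}$ be bilinear. Then $\mu$ acts on the group $F_0$ by
\begin{equation}\label{eq1.1}
\zeta\cdot x=x-\zeta\circ b(\pi(x),-),
\end{equation}
where the last term is a section of $D(\Xi)$. We put $F_0^b=(S_n\times_SF_0)/\mu$. The action is trivial on $F_0^{\mr f}$ and on $F_0/F_0^{\mr m}$, so $F_0^b$ inherits a frame.

\begin{lem}\label{lem1.1}
Let $F\in\fin{S}{f}$ be semi-stable at $s$.
\begin{enumerate}[(1)]
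\item $F$ has a frame on an \'etale neighbourhood of $\bar s$. In particular, $F$ is semi-stable near $s$.
\item For any such frame, $F$ with its frame is of the form $F_0^b$ on an \'etale neighbourhood of $\bar s$, with $P=\Mb_{S,\bar s}$.
\item Among the germs of frames at $\bar s$ there is a coarsest one.
\end{enumerate}
\end{lem}
\begin{proof}
All the data are of finite presentation, so we may assume that $S$ is strictly local. Choose $n$ which kills $F$ and such that $F_{S_n}$ is classical. The closed fibre has an invariant surjection onto a constant group $\Gamma$, with $\mu$ acting trivially on the kernel. As $S_n$ is henselian, this map lifts uniquely to $F_{S_n}$, and it descends to $S$. Its kernel $\Ff$ is classical.

We now use Kato's theorem \cite[Thm. 3.3]{Kat23}, \cite[Thm. 3.8]{WZ24}. It says that an extension of $\Gamma$ by a classical $\Ff$ is the Baer sum of a classical extension $F_0$ and the Kummer extension attached to an element
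$$\nu\in\Hom(\Gamma(1),\Ff)\otimes P^{\gp}=\Hom(\Gamma\otimes\mu,\Ff).$$
Equivalently, $F$ is the twist of $F_0$ by $S_n$ for an action of the form $\zeta\cdot x=x-\nu(\pi(x)\otimes\zeta)$. (In residue characteristic zero this is immediate from Proposition \ref{prop1.1} (3).) The image $\Fm$ of $\nu$ is a diagonalisable closed subgroup by \cite[IX, 6.8]{SGA3}. This proves (1).

Given a frame, apply the same theorem to $\Ff\subset F$. As $F/\Fm$ is classical, the map $\Gamma\otimes\mu\to\Ff/\Fm$ vanishes on the closed fibre. It is therefore zero, again by \cite[IX, 6.8]{SGA3}. So $\nu$ takes values in $D(\Xi)$, which proves (2).

Let $\Gamma_0$ and $\Xi_0$ be the left and right kernels of $b$. Then $D(\Xi/\Xi_0)\subset\pi^{-1}(\Gamma_0)$ is a coarser frame. The subgroup $\pi^{-1}(\Gamma_0)$ is open and closed in $F$. By (\ref{eq1.1}), its closed fibre is the subgroup fixed by $\mu$. Hence it does not depend on the given frame. The same argument applies to the annihilator of $D(\Xi/\Xi_0)$, which is the preimage of $\Xi_0$ under $F^*\to\Xi$. This proves (3).
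\end{proof}

A frame gives a decomposition $\mc{O}_F=\bigoplus_{\Gamma\times\Xi}\mc{O}_{\gamma,\xi}$ into vector bundles of the same positive rank. Here $\mc{O}_{\gamma,\xi}$ consists of the functions $y$ supported on $\pi^{-1}(\gamma)$ with $y(x+x')=\xi(x')y(x)$ for $x'\in\Fm$. On $F_0$ such a function satisfies $y(\zeta\cdot x)=\zeta(b(\gamma,\xi))^{-1}y(x)$. Hence
\begin{equation}\label{eq1.2}
\mc{O}_{\gamma,\xi}\otimes\mc{L}(\lambda)\text{ is classical}\iff\lambda\equiv b(\gamma,\xi)\bmod\Mb^{\gp}.
\end{equation}
So $b$, viewed as a pairing into $\Mb^{\gp}\otimes\Q/\Z$, depends only on the frame and is defined wherever the frame is.

\section{Semi-stable objects embed into log abelian varieties}
This section is devoted to the following theorem.

\begin{thm}\label{thm2.1}
Let $F\in\fin{S}{f}$ and $s\in S$. Consider the following conditions.
\begin{enumerate}[(1)]
\item $F$ is semi-stable at $s$.
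\item $F$ embeds into a log abelian variety over an \'etale neighbourhood of $s$.
\item $F$ embeds into a log abelian variety over a Nisnevich neighbourhood of $s$.
\item $F$ embeds into a log abelian variety over a Zariski neighbourhood of $s$.
\end{enumerate}
The first three are equivalent. If the monoid $\Mb_{S,\bar s}$ is free, all four are equivalent. If moreover $k(s)$ is infinite, the log abelian variety in (4) can be taken to be a log Jacobian.
\end{thm}

Until the final proof of this section, we assume that $S$ is affine, that all stalks of $\Mb_S$ are free, and that $F$ is semi-stable of constant rank $h\geq2$. We put
$$G=F^*,\qquad\mc{W}=\mc{O}_F^{\oplus(h+1)},\qquad N=h(h+1).$$
The group $G$ acts on $\mc{W}$ by multiplication with characters. The generisation maps of $\Mb_S$ are coordinate projections. So the coordinatewise maximum is well defined on $\Mb_S^{\gp}\otimes\Q$. So is the coordinatewise fractional part
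$$\{\cdot\}:\Mb_S^{\gp}\otimes\Q/\Z\to\Mb_S^{\gp}\otimes\Q.$$

Let a frame of $F$ be given over an \'etale $S$-scheme $V$. Put $I=\Gamma\times\Xi$. We have $\mc{W}=\bigoplus_{i\in I}\mc{W}_i$, with summands of a common rank $w\geq2$. Correspondingly $\mr{Sym}\,\mc{W}=\bigoplus_{m\in\N^I}\mc{B}_m$. We call $m$ \emph{positive} if all its coordinates are positive. For $\eta\in\Xi$, define
\begin{equation}\label{eq2.1}
l_\eta(m)=\sum_{\gamma,\xi}m_{\gamma,\xi}\{b(\gamma,\xi+\eta)\},\qquad\phi(m)=\max_{\eta\in\Xi}l_\eta(m).
\end{equation}
We have $\phi(m)+\phi(m')\geq\phi(m+m')$ and $\phi(dm)=d\phi(m)$ for $d\in\N$. Therefore
$$\mc{C}=\bigoplus_{m\in\N^I}\mc{C}_m,\qquad\mc{C}_m=\mc{B}_m\otimes\mc{L}(\phi(m)),$$
is an algebra, which we grade by total degree. A section of $G$ lying over $\eta\in\Xi$ maps $\mc{W}_{\gamma,\xi}$ to $\mc{W}_{\gamma,\xi+\eta}$. Since $\phi$ is invariant under these translations of $I$, the group $G$ acts on $\mc{C}$. The sum $\mathfrak{a}$ of the $\mc{C}_m$ with $m$ positive is a $G$-stable ideal.

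For $T$ over $V$, let $\widehat{\mc{Y}}(T)$ be the set of families $(u_i,x_i)_{i\in I}$ of sections $u_i$ of $\Mb_T^{\gp}\otimes\Q$ and surjections $x_i:\mc{W}_{i,T}\otimes\mc{L}(u_i)\to\mc{O}_T$ satisfying the following conditions, where $u(m)=\sum m_iu_i$.
\begin{enumerate}[(a)]
\item We have $u(m)\leq\phi(m)$ for all $m\in\N^I$.
\item At each point of $T$, equality holds for some positive $m$.
\end{enumerate}
Such a family defines an algebra homomorphism $\mc{C}_T\to\mc{O}_T$, through the maps $\mc{C}_m\to\mc{B}_m\otimes\mc{L}(u(m))\to\mc{O}_T$. A section $g$ of $G$ over $\eta$ acts on the sheaf $\widehat{\mc{Y}}$ by replacing $(u_{\gamma,\xi},x_{\gamma,\xi})$ with $(u_{\gamma,\xi+\eta},x_{\gamma,\xi+\eta}\circ g)$. This is compatible with the action on $\mc{C}$. The group $\Gm$ acts by scaling the $x_i$, and we put $\mc{Y}=\widehat{\mc{Y}}/\Gm$.

\begin{lem}\label{lem2.1}
Let $\mc{C}'$ and $\mc{Y}'$ be attached to a coarser frame. Then $\mc{C}=\mc{C}'$ as graded algebras, and $\mc{Y}$ is the subsheaf of $\mc{Y}'$ on which $\mathfrak{a}$ generates the unit ideal. These identifications are $G$-equivariant and transitive.
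\end{lem}
\begin{proof}
There is a surjection $I\to I'$, and $\mc{W}_{i'}$ is the sum of the $\mc{W}_i$ with $i\mapsto i'$. By (\ref{eq1.2}), $b$ is the pull-back of $b'$. Hence $\phi$ is the pull-back of $\phi'$, and $\mc{C}=\mc{C}'$.

Take a section of $\widehat{\mc{Y}}$, and let $i,j\in I$ have the same image. At a given point choose $m$ as in (b). Applying (a) to $m\pm(e_i-e_j)$, where the $e_i$ are the standard basis vectors, gives $u_i=u_j$. Adding up the $x_i$ over the fibres of $I\to I'$ thus gives an injection $\widehat{\mc{Y}}\to\widehat{\mc{Y}}'$. Conversely, take a section of $\widehat{\mc{Y}}'$ and a positive $m\in\N^I$. Then $\mc{C}_m$ generates the unit ideal exactly where all the restrictions $x_i$ are surjective and $u(m)=\phi(m)$. This identifies the image.
\end{proof}

By Lemma \ref{lem1.1} (3), any finitely many frames locally have a common coarsening. Hence the algebras $\mc{C}$ glue to a graded algebra over $S$ with an action of $G$, even though $F$ may have no frame over $S$. Let $\mc{R}$ be the sheaf of its $G$-invariant sections on the small \'etale site of $S$.

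We next describe these objects locally. Take $V$ so small that $F_V=F_0^b$ for a chart $\N^r$, and that each $\mc{W}_i\otimes\mc{L}(\{b(i)\})$ has a basis $y_{i1},\dots,y_{iw}$. This is possible by (\ref{eq1.2}). Then $\psi=\phi-l_0$ is a convex piecewise linear function $\N^I\to\frac1n\N^r$. The subgroup $D(\Gamma)$ of $G$ acts on $\mc{C}_m$ through the character $\deg_\Gamma m=\sum m_{\gamma,\xi}\gamma$. Put
$$Q=\{m\in\N^I\mid\deg_\Gamma m=0\},\qquad C=\mc{C}^{D(\Gamma)}=\bigoplus_{m\in Q}\mc{C}_m.$$
Bilinearity gives $l_\eta(m)-l_0(m)\equiv b(\deg_\Gamma m,\eta)\bmod\Z^r$. Hence
\begin{equation}\label{eq2.2}
\psi(Q)\subset\N^r.
\end{equation}
This integrality is what will make the fibres of our curve reduced.

\begin{lem}\label{lem2.2}
\begin{enumerate}[(1)]
\item $C$ is a classical finitely generated $\mc{O}_V$-algebra, and $D(\Gamma)$ acts freely on $\mc{Y}$. The quotient $\mc{Y}/D(\Gamma)$ is represented by a log scheme $Y$, which is log smooth, saturated and vertical of relative dimension $N-1$ over $V$. Its underlying scheme is the complement in $\Proj C$ of the zero locus of $\mathfrak{a}\cap C$.
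\item $\mc{C}_{V_n}$ is classical, flat and finitely generated, and its fibres are Cohen--Macaulay rings of dimension $N$. The sheaf $\mc{Y}_{V_n}$ is represented by a log scheme saturated over $V_n$. Its underlying scheme is the complement in $\Proj\mc{C}_{V_n}$ of the zero locus of $\mathfrak{a}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\alpha=(\alpha_{ij})\in\N^N$, put $|\alpha|=(\sum_j\alpha_{ij})_i\in\N^I$. The elements $y^\alpha\otimes q^{\psi(|\alpha|)}$ form a basis of $\mc{C}_{V_n}$. Thus $\mc{C}_{V_n}=\mc{O}_{V_n}\otimes_{\Z[\frac1n\N^r]}\Z[\widetilde\Sigma]$, where
$$\widetilde\Sigma=\{(\alpha,a)\in\N^N\times\tfrac1n\N^r\mid a\geq\psi(|\alpha|)\}.$$
This is the monoid of lattice points of a rational polyhedral cone. For any field $\kappa$, the ring $\kappa[\widetilde\Sigma]$ is Cohen--Macaulay by Hochster's theorem \cite{Hoc72}. It is free over the polynomial ring $\kappa[\frac1n\N^r]$. The first sentence of (2) follows. By (\ref{eq2.2}), the basis elements with $|\alpha|\in Q$ are defined over $V$. So $C$ is likewise the base change of the algebra of an fs monoid.

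Fix a positive $m\in Q$. The ring $\bigoplus_d\mc{C}_{dm}$ is the homogeneous coordinate ring of $(\mathbb{P}^{w-1})^I$ for $\mc{O}(m)$. Hence, as $m$ and the indices $j(i)$ vary, the non-vanishing loci of the elements
$$c=\prod_iy_{i,j(i)}^{m_i}\otimes q^{\psi(m)}$$
cover the complement of the zero locus of $\mathfrak{a}\cap C$. Their preimages cover $\widehat{\mc{Y}}$. It suffices to work over one of them, and we take $j(i)=1$. Put
$$\Sigma=\{(m',a)\in Q\times\N^r\mid a\geq\psi(m')\}.$$
Replacing one factor $y_{i1}$ of $c$ by $y_{ij}$ and dividing by $c$ defines an element $t_{ij}$ of $C[1/c]$. Comparing monoids, we get
\begin{equation}\label{eq2.3}
C[1/c]=(\mc{O}_V\otimes_{\Z[\N^r]}\Z[\Sigma])[1/c][t_{ij}\mid i\in I,\ j\geq2].
\end{equation}

On the part of $\widehat{\mc{Y}}$ where $c$ is invertible, $z_i=x_i(y_{i1})$ generates $\mc{L}(\{b(i)\}-u_i)$. So $z_i$ is a section of $\Gml$ which determines $u_i$, and $x_i(y_{ij})=t_{ij}z_i$. The class of $q^{\psi(m')}z^{m'}$ is $\phi(m')-u(m')$, and every element of $\N^I$ has a positive multiple in $Q$. Therefore this part of $\widehat{\mc{Y}}$ is the sheaf of all $(z,t)\in\Gml^I\times\mathbb{A}^{N-|I|}$ such that
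$$q^{\psi(m')}z^{m'}\in M\ \text{ for all }m'\in Q,\qquad q^{\psi(m)}z^m\in\Gm.$$
By the Kummer sequence, $\Gml^I$ is a $D(\Gamma)$-torsor over $\mc{H}om(Q^{\gp},\Gml)$. The conditions above say that $(m',a)\mapsto q^az^{m'}$ maps $\Sigma$ to $M$ and $(m,\psi(m))$ to a unit. Hence the quotient by $D(\Gamma)$ is the product of an affine space with the locus $c\neq0$ in the fs fibre product $V\times_{\Spec\Z[\N^r]}\Spec\Z[\Sigma]$.

The $\N^r$-set $\Sigma$ is free on the graph of $\psi$. Its push-out to a saturated monoid $P'$ is therefore
$$\{(m',a)\in Q\times P'^{\gp}\mid a-\psi(m')\in P'\}.$$
This monoid is saturated because $\psi$ is homogeneous. So $\N^r\to\Sigma$ is a saturated homomorphism, and the quotient has coordinate ring (\ref{eq2.3}). It is log smooth since $\Sigma^{\gp}=Q^{\gp}\oplus\Z^r$. It is vertical because, for $m'\in Q$ and $d$ large, we have $dm-m'\in Q$ and
$$(m',\psi(m'))+(dm-m',\psi(dm-m'))\in d\,(m,\psi(m))+\N^r.$$

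Finally, $\psi$ does not depend on the coordinates $m_{0,\xi}$. So $z_{(0,0)}$ divides $c$, and it is a $D(\Gamma)$-invariant unit of weight one for $\Gm$. Dividing by $\Gm$ amounts to setting it equal to $1$. This proves (1). The same computation, with $V_n$, $\N^I$, $\frac1n\N^r$ in place of $V$, $Q$, $\N^r$ and with no division by $D(\Gamma)$, proves the rest of (2).
\end{proof}

The classical group $H=G/D(\Gamma)=(\Ff)^*$ acts on $C$, and $\mc{R}_V=C^H$. Invariants under $H$ commute with flat base change, and $C$ is finite over $C^H$. Hence $\mc{R}$ is a finitely generated quasi-coherent $\mc{O}_S$-algebra, and $\Proj\mc{R}_V$ is the quotient scheme of $\Proj C$ by $H$.

\begin{lem}\label{lem2.3}
There is an open subscheme $Z$ of $\Proj\mc{R}_V$, whose complement has fibres of dimension at most $N-3$, together with a log structure on $Z$ having the following properties. The log scheme $Z$ is log smooth, saturated and vertical over $V$, and its preimage in $\mc{Y}$ is a $G$-torsor over it.
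\end{lem}
\begin{proof}
The Hilbert function of $C/(\mathfrak{a}\cap C)$ is at most $|I|$ times that of a polynomial ring in $N-w$ variables. So the complement of $Y$ in $\Proj C$ has fibres of dimension at most $N-3$.

Since $\phi$ does not depend on the $m_{0,\xi}$, the algebra $C$ is the tensor product of a subalgebra with the symmetric algebra of $\bigoplus_\xi\mc{W}_{0,\xi}=\mc{O}_{\Ff}^{\oplus(h+1)}$. A point of $\Spec C$ thus gives a linear map $\mc{O}_{\Ff}\to\mc{O}^{h+1}$. As $\Ff$ has rank at most $h$, the locus where this map is not of full rank has codimension at least two in each fibre. Let $Y^\circ\subset Y$ be the $H$-stable open subset where it has full rank. If a section of $H$ fixes a section of $Y^\circ$, then it acts on $\mc{O}_{\Ff}$ by a scalar. It is then a constant character of $\Ff$, hence trivial. So $H$ acts freely on the underlying scheme of $Y^\circ$.

Put $Z=Y^\circ/H$. The log structure descends along the flat cover $Y^\circ\to Z$ by \cite[App. A]{Ols03}. Being saturated and being vertical are conditions on the stalks of $\Mb$, so they pass to $Z$. Log smoothness means smoothness of the map to the stack $\mc{L}og_V$ \cite[Thm. 4.6]{Ols03}, and it passes to $Z$ by \cite[Tag 05B5]{Stacks}. The last assertion follows from Lemma \ref{lem2.2} (1).
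\end{proof}

Now let $V$ be a neighbourhood of $\bar s$, with $k(\bar s)$ an algebraic closure of $k(s)$ and $\N^r=\Mb_{S,\bar s}$. Stratify $Z_{\bar s}$ by the rank of $\Mb_Z^{\gp}$. At a geometric point $z$ of $Z_{\bar s}$, the group $\Mb_{Z,z}^{\gp}/\Z^r$ is torsion free, because $Z\to V$ is saturated. By the chart criterion for log smoothness \cite[IV.3.3.1]{Ogu18}, there is \'etale locally at $z$ a strict smooth map
\begin{equation}\label{eq2.4}
Z\to V\times_{\Spec\Z[\N^r]}\Spec\Z[\Mb_{Z,z}].
\end{equation}
Its geometric fibre through $z$ is the stratum of $z$. In particular the strata are smooth.

Choose $d$ such that $\mc{R}_d$ generates $\bigoplus_j\mc{R}_{jd}$. We call a tuple of $N-2$ elements of $\mc{R}_d\otimes k(\bar s)$ \emph{general} if its zero locus in $(\Proj\mc{R})_{\bar s}$ lies in $Z_{\bar s}$ and it cuts each stratum transversally. By Lemma \ref{lem2.3} and Bertini's theorem, the general tuples contain a dense open subset of the affine space of all tuples.

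\begin{prop}\label{prop2.1}
Suppose that some general tuple is defined over $k(s)$. Then $F$ embeds into the log Jacobian of a log curve over a Zariski neighbourhood of $s$.
\end{prop}
\begin{proof}
After shrinking $S$, lift the tuple to sections $f=(f_1,\dots,f_{N-2})$ of $\mc{R}_d$. Put $X=\Proj(\mc{R}/(f))$. This scheme is proper over $S$, so after shrinking $V$ we have $X_V\subset Z$. Give $X_V$ the log structure induced from $Z$. By transversality, the restriction of (\ref{eq2.4}) to $X_V$ is smooth at the points over $\bar s$. Shrinking $V$ again, we may assume that $X_V\to V$ is log smooth of relative dimension one. It is also saturated and vertical. We replace $S$ by the image of $V$.

The zero locus $\mc{X}$ of $f$ in $\mc{Y}$ is a $G$-torsor over $X_V$. The ideal $\mathfrak{a}\cap C$ has no zero on $\Proj(C/(f))$. By Lemma \ref{lem2.1}, $\mc{X}$ is therefore unchanged if the frame is locally replaced by a coarser one. By Lemma \ref{lem1.1} (3), this gives a $G$-equivariant descent datum on $\mc{X}$ for $V\to S$, compatible with the map to the scheme $X$. It induces a descent datum on the log structure of $X_V=\mc{X}/G$. We obtain a log structure on $X$ and a $G$-torsor $\mc{X}\to X$ over $S$.

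We claim that
\begin{equation}\label{eq2.5}
\Gamma(\mc{X}_T,\mc{O})=\Gamma(T,\mc{O})\quad\text{for every $T$ over $V_n$.}
\end{equation}
By Lemma \ref{lem2.2} (2), $\mc{X}_{V_n}$ is saturated over $V_n$, with underlying scheme $\Proj(\mc{C}_{V_n}/(f))$. So the underlying scheme of $\mc{X}_T$ is the ordinary base change. Let $B$ be a fibre of $\mc{C}_{V_n}$, over a field $\kappa$. It is finite over $\mc{R}\otimes\kappa$, so $\dim B/(f)\leq2$. Since $B$ is Cohen--Macaulay of dimension $N$, the sequence $f$ is regular in $B$, and $B/(f)$ has depth two at the irrelevant ideal. Hence $\Proj(\mc{C}_{V_n}/(f))$ is flat over $V_n$, and $\Gamma(\Proj(B/(f)),\mc{O})=\kappa$. Cohomology and base change gives (\ref{eq2.5}). It also follows that $X$ has geometrically connected fibres, so $X$ is a log curve.

Let $J$ be its log Jacobian. As $F$ is representable and locally noetherian, we need only test on locally noetherian $T$. A section $a\in F(T)$ is a homomorphism $G_T\to\mu_h\subset\Gml$. Pushing $\mc{X}_T$ out along $a$ gives a $\Gml$-torsor on $X_T$, which is \'etale locally trivial by \cite[Thm. 5.1]{Kat21}. Its class is killed by $h$. So it has degree zero. It has bounded monodromy, since boundedness can be tested on a positive multiple. This defines a homomorphism $F\to J$.

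Suppose that $a$ maps to zero. Locally on $T$ there is then a map $v:\mc{X}_T\to\Gml$ with $v(gx)=g(a)v(x)$. The section $v^h$ descends to $X_T$, so it comes from $\Gml(T)$. Passing to a Kummer flat cover of $T$, we may assume that this section of $\Gml(T)$ has an $h$-th root and that $T$ maps to $V_n$. Dividing $v$ by the root, we get $v^h=1$. Then $v$ is an invertible function, and it is constant by (\ref{eq2.5}). Hence $g(a)=1$ for all $g$, and $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are clear, and $(2)\Rightarrow(1)$ is Proposition \ref{prop1.1} (4).

Let $S'\to S$ be a finite \'etale cover and $A'$ a log abelian variety over $S'$. The Weil restriction of $A'$ to $S$ is \'etale locally a product of log abelian varieties. The conditions of \cite[Def. 4.1]{KKN08} are \'etale local and stable under products, so it is a log abelian variety. An embedding of $F_{S'}$ into $A'$ gives an embedding of $F$ into this Weil restriction. Every \'etale neighbourhood of $s$ is dominated by a finite \'etale cover of a Nisnevich neighbourhood. Hence $(2)\Rightarrow(3)$.

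Assume (1), and assume that $\Mb_{S,\bar s}$ is free. The case of rank one is trivial. Otherwise the standing assumptions of this section hold near $s$, by Lemma \ref{lem1.1}. If $k(s)$ is infinite, a general tuple exists over $k(s)$ and Proposition \ref{prop2.1} applies. If $k(s)$ is finite, a general tuple exists over a finite extension $k'$. Near $s$, choose a finite \'etale cover with fibre $\Spec k'$. Proposition \ref{prop2.1} on this cover, followed by Weil restriction, gives (4).

It remains to prove $(1)\Rightarrow(2)$ for an arbitrary $P=\Mb_{S,\bar s}$. Write $F_V=F_0^b$ on an \'etale neighbourhood $V$. The cone of $P$ contains a unimodular cone of full dimension, so there is a map $\N^r\to P$ inducing $\Z^r\cong P^{\gp}$. Let $V^0$ be the underlying scheme of $V$ with the log structure given by $\N^r\to P\to\mc{O}_V$. The torsor $V_n$ is the pull-back of $V^0_n$ along $V\to V^0$. Hence $F_V$ is the pull-back of the semi-stable object $F_0^b$ formed over $V^0$. We embed the latter near $\bar s$ by the free case, and pull the embedding back to $V$.
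\end{proof}

\begin{cor}\label{cor2.1}
Let $S$ be local with closed point $s$. Assume that $S$ is henselian or that $\Mb_{S,\bar s}$ is free. Then the kernels of isogenies of log abelian varieties over $S$ are exactly the semi-stable objects. If $k(s)$ has characteristic $p>0$, every object of $\fin{S}{d}$ killed by a power of $p$ is such a kernel.
\end{cor}
\begin{proof}
An isogeny is a surjection with kernel in $\fin{S}{r}$. The quotient of a log abelian variety by such a subgroup is a log abelian variety \cite[Thm. 2.1]{KKN26}. Now use Theorem \ref{thm2.1} and Proposition \ref{prop1.1}.
\end{proof}

\section{The Zariski local statement needs freeness}
Let $P$ be a sharp fs monoid. In this section, $S$ is the spectrum of the local ring of $\CC[P]$ at the vertex $s$, with the toric log structure. Put $L=\Hom(P^{\gp},\Z)$, and let $\sigma$ be the cone dual to $P$. For a face $\tau$ of $\sigma$, let $L_\tau$ be the intersection of $L$ with the span of $\tau$, and put $P_\tau=P\cap\tau^\perp$. We write $\tau\vee\tau'$ for the smallest face containing $\tau$ and $\tau'$.

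\begin{thm}\label{thm3.1}
\begin{enumerate}[(1)]
\item Every semi-stable object over $S$ embeds into a log Jacobian if and only if $P$ is free.
\item Suppose that $\sigma$ is simplicial. Then every semi-stable object over $S$ embeds into a log abelian variety if and only if $P$ is free.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem3.1}
If $P$ is not free, there are faces with $L_\tau+L_{\tau'}\neq L_{\tau\vee\tau'}$.
\end{lem}
\begin{proof}
Suppose that there are none. By induction, any set of primitive ray generators $\rho_i$ generates $L_\tau$, where $\tau$ is the smallest face containing the set. A non-trivial relation among the $\rho_i$ of minimal support would read $\sum_{I_1}a_i\rho_i=\sum_{I_2}a_i\rho_i$, with positive coefficients and disjoint non-empty $I_1,I_2$. As the rays are extremal, $|I_2|\geq2$. The smallest face containing the $\rho_i$ with $i\in I_1$ contains every $\rho_j$ with $j\in I_2$. So each such $\rho_j$ is a combination of the former, which contradicts minimality. Hence the $\rho_i$ form a basis of $L$, and $P$ is free.
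\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
The free case is Theorem \ref{thm2.1}. Otherwise choose $\tau,\tau'$ as in Lemma \ref{lem3.1}. Neither contains the other. Since $L_{\tau\vee\tau'}$ is a direct summand of $L$, there are a prime $\ell$ and elements $\lambda\in P^{\gp}$, $\rho_0\in L_{\tau\vee\tau'}$ with
$$\rho(\lambda)\equiv0\bmod\ell\quad(\rho\in L_\tau+L_{\tau'}),\qquad\rho_0(\lambda)\not\equiv0\bmod\ell.$$
As $L_\tau$ is a direct summand, $\lambda$ is congruent modulo $\ell P^{\gp}$ to an element of $P_\tau^{\gp}$, hence to an interior element $a$ of $P_\tau$. Choose $a'$ in the same way for $\tau'$. Then $a\notin P_{\tau'}$ and $a'\notin P_\tau$.

We first construct $F$. Fix a compatible system of roots of unity. Take an elliptic curve over $\CC(t)$ with $j$-invariant $1/t$ and multiplicative reduction at $t=0$. Its $\ell$-torsion has Galois group $\mr{SL}_2(\mathbb{F}_\ell)$, and inertia at $t=0$ is generated by a transvection. After the substitution $t=z^\ell$, the $\ell$-torsion therefore extends to a $\mu_\ell$-equivariant finite \'etale group scheme over $\CC[z]_{(z)}$. Pull it back along
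$$S_\ell\to\Spec\CC[z]_{(z)},\qquad z=q^{a/\ell}+q^{a'/\ell}.$$
This map is equivariant for the character $\lambda$ of $\mu$. So the pull-back descends to an object $F$ of $\fin{S}{f}$. The Kummer \'etale fundamental group of $s$ is the profinite completion of $L$. An element $\rho\in L$ acts on the stalk $\overline F\cong\mathbb{F}_\ell^2$ as $1+\rho(\lambda)\epsilon$, where $\epsilon\neq0$ and $\epsilon^2=0$. Thus $F$ is semi-stable.

Let $S_\tau\subset S$ be the closed subscheme defined by $P\setminus P_\tau$, and let $\Pi_\tau$ be its Kummer \'etale fundamental group based over $s$. The reduced scheme of $(S_\tau)_n$ is a localisation of $\Spec\CC[\frac1nP_\tau]$, on which $L_\tau$ acts trivially. Hence $L_\tau$ has central image in $\Pi_\tau$. On the reduced scheme of $(S_\tau)_\ell$ we have $t=q^a$. This is a non-constant monomial, so the algebraic closure of $\CC(t)$ in the function field is cyclic over $\CC(t)$. The image of $\Pi_\tau$ in $\mr{Aut}(\overline F)$ therefore contains the commutator subgroup of $\mr{SL}_2(\mathbb{F}_\ell)$. This subgroup acts irreducibly on $\mathbb{F}_\ell^2$, also for $\ell=2,3$. So $\overline F$ is irreducible under $\Pi_\tau$, and likewise under $\Pi_{\tau'}$.

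Suppose that $F$ embeds into a log abelian variety $A$. Let $\Lambda$ be the $\ell$-adic Tate module of $A$, put $W=\Lambda\otimes\Q_\ell$, and write $\overline F=\Lambda'/\Lambda$ with $\Lambda'\subset W$. By Proposition \ref{prop1.1}, $\rho\in L$ acts on $W$ as $1+N_\rho$, where $N_\rho N_{\rho'}=0$ and $N_\rho$ is additive in $\rho$. The subspaces
$$W_\tau=\sum_{\rho\in L_\tau}N_\rho W,\qquad W^\tau=\bigcap_{\rho\in L_\tau}\ker N_\rho$$
are $\Pi_\tau$-stable, and similarly for $\tau'$. The image of $\Lambda'\cap W_{\tau'}$ in $\overline F$ is fixed by $L$, so it is zero by irreducibility. The image of $\Lambda'\cap W^\tau$ contains $N_{\rho_0}\overline F\neq0$, so it is all of $\overline F$. Hence there is $y\in\Lambda'\cap W^\tau$ with $N_{\rho_0}y\notin\Lambda$, and therefore
\begin{equation}\label{eq3.1}
N_{\rho_0}W^\tau\not\subset W_{\tau'}.
\end{equation}
If $\sigma$ is simplicial, a positive multiple of $\rho_0$ lies in $L_\tau+L_{\tau'}$. This contradicts (\ref{eq3.1}) and proves (2).

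Now let $A$ be the log Jacobian of a log curve. Let $H_1$ be the rational first homology of the dual graph of the fibre at $s$. For an oriented edge $e$, let $\delta_e\in P$ be its length and $e^*\in H_1^\vee$ its coordinate function. The admissible pairing of $A$ at $s$ is $\sum_e\delta_e\,e^*\otimes e^*$, see \cite{MW22}. Up to sign, $N_\rho$ is the composite
$$W\twoheadrightarrow H_1\otimes\Q_\ell\xrightarrow{B_\rho}H_1^\vee\otimes\Q_\ell\hookrightarrow W,\qquad B_\rho(y)=\sum_e\rho(\delta_e)e^*(y)e^*,$$
see \cite[\S4]{WZ24}. By positivity over $\Q$, the common kernel of the $B_\rho$ with $\rho\in L_\tau$ is cut out by the $e^*$ with $\delta_e\notin P_\tau$. Dually, the sum of the images of the $B_\rho$ with $\rho\in L_{\tau'}$ is spanned by the $e^*$ with $\delta_e\notin P_{\tau'}$. If $\rho_0(\delta_e)\neq0$, then $\delta_e\notin P_\tau$ or $\delta_e\notin P_{\tau'}$. Hence $N_{\rho_0}W^\tau\subset W_{\tau'}$. This contradicts (\ref{eq3.1}) and proves (1).
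\end{proof}

\section{Extending and characterising finite subgroup schemes}
Let $S$ be a connected noetherian log regular log scheme, and let $U$ be the open subset where the log structure is trivial. Then $S$ is normal and $U$ is dense \cite{Kat94}. We call a locally noetherian $S$-scheme \emph{admissible} if the preimage of $U$ is schematically dense in it.

\begin{thm}\label{thm4.1}
Let $A$ be a log abelian variety over $S$, and let $F_U$ be a finite flat subgroup scheme of $A_U$. There is a unique admissible projective $S$-scheme $\widetilde S$ such that, for every admissible $T$, the $S$-morphisms $T\to\widetilde S$ correspond functorially to the subobjects $F\subset A_T$ extending the pull-back of $F_U$. Moreover:
\begin{enumerate}[(1)]
\item There is at most one such $F$. It is a semi-stable log finite flat group scheme, and $A_T/F$ is a log abelian variety.
\item $\widetilde S\to S$ is an isomorphism over $U$ and near every point of codimension one.
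\item $\widetilde S\to S$ is an isomorphism near $s$ if the rank of $F_U$ is invertible at $s$. The same holds if $k(s)$ has characteristic $p>0$ and the abelian part $B$ of $A_{\bar s}$ has $p$-rank at least $\dim B-1$.
\end{enumerate}
\end{thm}

For a complete trait we have $\widetilde S=S$, and we recover \cite[Thm. 3.2]{Zha20}. The proof needs two lemmas.

\begin{lem}\label{lem4.1}
Let $T$ be a trait with the canonical log structure, and let $E\in\fin{T}{f}$. Then every subgroup scheme of the generic fibre of $E$ extends to a subobject of $E$.
\end{lem}
\begin{proof}
For suitable $n$, the object $E$ is classical over the trait $T_n$. The schematic closure of the given subgroup in $E_{T_n}$ is finite and flat. It is $\mu$-stable, because closure commutes with the flat projection and action maps $\mu\times T_n\to T_n$. So it descends to $T$.
\end{proof}

Let $E$ have a frame, and let $F$ be a subobject of $E$. The \emph{type} of $F$ is the pair $(\Gamma',\Xi')$ formed by the images of $F\to\Gamma$ and $(E/F)^*\to\Xi$. It is locally constant on the base, since a finite flat scheme has open and closed image in a constant one. By Cartier duality, $D(\Xi/\Xi')\subset F$.

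\begin{lem}\label{lem4.2}
Suppose that $S$ has a chart $P=\Mb_{S,\bar s}$ for some $s\in S$, and let $E=E_0^b$. If a finite flat subgroup scheme $F_U$ of $E_U$ has type $(\Gamma',\Xi')$, then $b(\Gamma',\Xi')=0$.
\end{lem}
\begin{proof}
We may assume $P\neq0$. Let $\rho:P\to\N$ be a homomorphism with $\rho^{-1}(0)=0$. By \cite[Thm. 3.2]{Kat94}, the completion of $\mc{O}_{S,\bar s}$ has the form
$$\kappa[[P]][[x_1,\dots,x_j]]\quad\text{or}\quad O[[P]][[x_1,\dots,x_j]]/(\theta),$$
where $\kappa$ is a field, $O$ is a Cohen ring, and $\theta$ has constant term $p$. Substitute $q^a=t^{\rho(a)}$ and $x_i=0$, and let $\bar\theta$ be the image of $\theta$. The resulting ring $\kappa[[t]]$ or $O[[t]]/(\bar\theta)$ is a discrete valuation ring with uniformiser $t$. Its spectrum $T$, with the canonical log structure, maps to $S$. The generic point maps to $U$, and $E_T=(E_{0,T})^{\rho b}$.

By Lemma \ref{lem4.1}, $F_U$ extends over $T$. The closed fibre $F'$ of the extension has type $(\Gamma',\Xi')$ and is stable under the action (\ref{eq1.1}) of $\mu_n$. For $\gamma\in\Gamma'$, take a geometric point $x$ of $F'$ over $\gamma$. Then $x-\zeta\cdot x=\zeta\circ\rho b(\gamma,-)$ lies in $F'$ for every section $\zeta$ of $\mu_n$. Each $\xi\in\Xi'$ is geometrically the restriction of a character killing $F'$. Hence $\rho b(\gamma,\xi)=0$. The homomorphisms $\rho$ considered here generate $\Hom(P^{\gp},\Z)$, so $b(\gamma,\xi)=0$.
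\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1}]
Let $h$ be the rank of $F_U$. Then $F_U$ and all its extensions lie in $E=A[h]$, which is semi-stable. Suppose first that $E=E_0^b$ as in Lemma \ref{lem4.2}. As $U$ is connected, $F_U$ has a constant type $(\Gamma',\Xi')$. Any extension over an admissible scheme has the same type.

Let $\mc{H}$ be the scheme of finite flat subgroups of $E_0$ of rank $h$ and of this type. It is closed in a Grassmannian of quotients of $\mc{O}_{E_0}$. For a section $x$ of such a subgroup, Lemma \ref{lem4.2} shows that $x-\zeta\cdot x$ lies in $D(\Xi/\Xi')$, hence in the subgroup. So $\mu$ acts trivially on $\mc{H}$. The subobjects of $E_T$ of rank $h$ and of this type correspond to the $\mu$-equivariant maps $T\times_SS_n\to\mc{H}$, and therefore to the maps $T\to\mc{H}$. The schematic closure $\widetilde S$ of the section $U\to\mc{H}$ defined by $F_U$ has the required universal property. As $\mc{H}$ is separated, extensions are unique. For the universal $F$, the line bundle $(\det\mc{O}_F)^{\otimes n}$ is the $n$-th power of the Pl\"ucker bundle, so it is classical and relatively ample.

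In general this construction applies \'etale locally, by Lemma \ref{lem1.1}. The universal property gives a descent datum, which is effective thanks to the ample line bundle, taken for a common $n$. The rest of (1) follows from Proposition \ref{prop1.1} and \cite[Thm. 2.1]{KKN26}.

The map $\widetilde S\to S$ is proper and birational, with integral source and normal target. This gives (2). By Zariski's main theorem, it is an isomorphism near $s$ as soon as $E_{0,\bar s}$ has only finitely many subgroup schemes of rank $h$, with $k(\bar s)$ algebraically closed. This is clear if $h$ is invertible at $s$. Otherwise a subgroup is the product of its \'etale, connected multiplicative and local-local parts. There are finitely many choices for the first two. The local-local part of $E_{0,\bar s}$ is that of $B[h]$. Under the hypothesis on $B$, it lies in a formal group of dimension at most one, which has at most one finite subgroup of each rank. This proves (3).
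\end{proof}

\begin{rmk}\label{rmk4.1}
The modification cannot be omitted, and the bound in (3) cannot be lowered to $\dim B-2$. Take $S=\Spec\overline{\mathbb{F}}_p[x,y]$ with the toric log structure, and let $A$ be the square of a supersingular elliptic curve. Let $F_U$ be the image of $(x,y):\alpha_p\to\alpha_p^2\subset A$. This is the pull-back of Moret-Bailly's family over $\mathbb{P}^1$ \cite{MB81}, and $\widetilde S$ is the blow-up of the origin.
\end{rmk}

\begin{thm}\label{thm4.2}
Let $R$ be any discrete valuation ring, $K$ its fraction field, and $\widehat K$ the completion of $K$. Let $S=\Spec R$ with the canonical log structure. For a finite commutative group scheme $F_K$ over $K$, the following are equivalent.
\begin{enumerate}[(1)]
\item $F_K$ is a subgroup scheme of a semi-stable abelian variety over $K$.
\item $F_{\widehat K}$ is a subgroup scheme of a semi-stable abelian variety over $\widehat K$.
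\item $F_K$ extends to a semi-stable log finite flat group scheme over $S$.
\end{enumerate}
Every extension as in (3) is the kernel of an isogeny of log abelian varieties over $S$. If the order of $F_K$ is a power of the residue characteristic, then (3) just says that $F_K$ extends to an object of $\fin{S}{d}$.
\end{thm}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear. Assume (2). The abelian variety extends to a log abelian variety over the completion $\widehat R$, see \cite[Cor. 4.5]{KKN19} and \cite[4.4]{Kat23}. By Lemma \ref{lem4.1} and Proposition \ref{prop1.1}, $F_{\widehat K}$ has a semi-stable extension over $\widehat R$.

We descend it to $R$, as in \cite[\S2]{Ino25}. Write $S_n=\Spec R_n$, and let $K_n$ be the fraction field of the discrete valuation ring $R_n$. For suitable $n$, the extension is given by a $\mu_n$-stable Hopf order in $\mc{O}(F_K)\otimes_K\widehat K_n$. Its intersection with $\mc{O}(F_K)\otimes_KK_n$ is a $\mu_n$-stable Hopf order over $R_n$ whose completion is the given one. It defines an extension $F\in\fin{S}{f}$ of $F_K$ with the same pull-back to the closed point. So $F$ is semi-stable, which gives (3).

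Assume (3). By Corollary \ref{cor2.1}, the extension is the kernel of an isogeny $A\to A'$ over $S$. The abelian variety $A_K$ is the generic fibre of the semi-abelian part of $A$, so it is semi-stable. This gives (1). The last assertion is Proposition \ref{prop1.1} (2).
\end{proof}

For invertible orders, this sharpens the tameness statement of \cite[Cor. 3.1]{Zha20} to a criterion. The necessity of the condition is Grothendieck's classical result.

\begin{cor}
Suppose that the order of $F_K$ is invertible in $R$. Then $F_K$ is a subgroup scheme of a semi-stable abelian variety over $K$ if and only if $(\sigma-1)^2=0$ on $F_K(K^{\mr{sep}})$ for every $\sigma$ in an inertia group.
\end{cor}
\begin{proof}
Under this condition, the order of each $\sigma$ on $F_K(K^{\mr{sep}})$ divides the order of $F_K$. So inertia acts through a tame cyclic quotient, and $F_K$ extends to a Kummer \'etale locally constant sheaf on $S$. Both implications now follow from Theorem \ref{thm4.2} and Proposition \ref{prop1.1} (3).
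\end{proof}

\begin{thebibliography}{KKN26}
\bibitem[BBM82]{BBM} P. Berthelot, L. Breen, W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.
\bibitem[BWZ23]{BWZ} A. Bertapelle, S. Wang, H. Zhao, \emph{Log $p$-divisible groups and semistable representations}, arXiv:2302.11030.
\bibitem[GHK15]{GHK} M. Gross, P. Hacking, S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).
\bibitem[Hoc72]{Hoc72} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972).
\bibitem[Ino25]{Ino25} K. Inoue, \emph{Log $p$-divisible groups associated with semi-abelian degeneration}, arXiv:2505.03993.
\bibitem[Kat94]{Kat94} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).
\bibitem[Kat21]{Kat21} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie. II}, Tokyo J. Math. 44 (2021).
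\bibitem[Kat23]{Kat23} K. Kato, \emph{Logarithmic Dieudonn\'e theory}, arXiv:2306.13943.
\bibitem[KKN08]{KKN08} T. Kajiwara, K. Kato, C. Nakayama, \emph{Logarithmic abelian varieties}, Nagoya Math. J. 189 (2008).
\bibitem[KKN15]{KKN15} T. Kajiwara, K. Kato, C. Nakayama, \emph{Logarithmic abelian varieties, Part IV: Proper models}, Yokohama Math. J. 61 (2015).
\bibitem[KKN19]{KKN19} T. Kajiwara, K. Kato, C. Nakayama, \emph{Logarithmic abelian varieties, Part VI: Local moduli and GAGF}, Yokohama Math. J. 65 (2019).
\bibitem[KKN26]{KKN26} T. Kajiwara, K. Kato, C. Nakayama, \emph{Duals of log abelian varieties}, arXiv:2607.10078.
\bibitem[MB81]{MB81} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\mathbb{P}^1$}, Ast\'erisque 86 (1981).
\bibitem[MP24]{MP24} S. Mehidi, T. Poiret, \emph{Moduli of finite flat torsors over nodal curves}, arXiv:2407.10924.
\bibitem[Mum72]{Mum72} D. Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. 24 (1972).
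\bibitem[MW22]{MW22} S. Molcho, J. Wise, \emph{The logarithmic Picard group and its tropicalization}, Compositio Math. 158 (2022).
\bibitem[Ogu18]{Ogu18} A. Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.
\bibitem[Ols03]{Ols03} M. Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).
\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.
\bibitem[Sta]{Stacks} \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.
\bibitem[WZ24]{WZ24} M. W\"urthen, H. Zhao, \emph{Log $p$-divisible groups associated with log $1$-motives}, Canad. J. Math. 76 (2024).
\bibitem[Zha17]{Zha17} H. Zhao, \emph{Log abelian varieties over a log point}, Doc. Math. 22 (2017).
\bibitem[Zha20]{Zha20} H. Zhao, \emph{Extending finite-subgroup schemes of semistable abelian varieties via log-abelian varieties}, Kyoto J. Math. 60 (2020), 895--910.
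\end{thebibliography}

\end{document}
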